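\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[margin=1.2in]{geometry}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Fcal{{\mathcal F}}
\def\Hcal{{\mathcal H}}
\def\Ocal{{\mathcal O}}
\def\Pbar{{\overline P}}
\def\id{\mathrm{id}}
\def\I{\mathrm{I}}
\def\II{\mathrm{II}}
\def\III{\mathrm{III}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[H\'enon maps over local fields]{H\'enon maps over local fields, \\ odometers, and physical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We describe the filled Julia set and find all physical measures of every quadratic H\'enon map over every non-Archimedean local field, residue characteristic $2$ included. We determine exactly when the attractor of Allen-DeMark-Petsche is infinite. This proves their conjecture, and shows that infinite attractors are typical when the residue field is large and of odd order. For every prime $p$ we construct minimal infinite attractors over $\QQ_p$ which support an SRB-type measure, and we show that for large $p$ most maps in the attracting region have infinitely many of them. In characteristic zero we give an explicit topological model for every map on its filled Julia set, and we prove that the number of conjugacy classes is finite if and only if the field is not $\QQ_p$.
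\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results} Let $K$ be a non-Archimedean local field, with ring of integers $\Ocal$ and residue field $\FF_q$ of characteristic $p$. We normalize the absolute value so that a uniformizer $\pi$ has $|\pi|=1/q$. No condition is placed on $p$ or on the characteristic of $K$. Our subject is the H\'enon map $\phi=\phi_{a,b,c}:K^2\to K^2$ given by
\begin{equation}\label{HenonDef}
\phi(x,y)=(P(x)+by,x), \hskip1cm P(x)=a+cx-x^2,
\end{equation}
where $(a,b,c)$ lies in $\Hcal=K\times K^\times\times K$. A translation makes $c=0$ unless $K$ has characteristic $2$. Write $J^+$ and $J^-$ for the sets of points with bounded forward and bounded backward orbit, and $J=J^+\cap J^-$ for the filled Julia set.

For $p$ odd and $c=0$, Allen-DeMark-Petsche \cite[Theorem 1]{ADP} divided the parameter space into regions on which $J$ is the unit ball, an attractor for $\phi$, an attractor for $\phi^{-1}$, or else a horseshoe or empty. They determined the attractor for two families of maps over $\QQ_3$. They conjectured that over every such field it is infinite for some parameter, and they raised the problems of extending their $3$-adic examples to all odd primes and of treating $p=2$. We address all three questions by describing the dynamics for every parameter.

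To state the results, set
\[
Q(x)=P(x)+(b-1)x,\qquad \Delta=(b+c-1)^2+4a,\qquad R=\max(1,|b|).
\]
The fixed points of $\phi$ correspond to the roots of $Q$, and $\Delta$ is its discriminant. Let $\Hcal_0$ be the set of parameters for which $|Q(t)|>R^2$ for all $t\in K$, and divide the rest of $\Hcal$ into the regions
\begin{equation}\label{Regions}
\begin{split}
\Hcal_\I & =\{(a,b,c)\notin\Hcal_0 \mid |\Delta|\leq R^2,\ |b|=1\} \\
\Hcal_\II^+ & =\{(a,b,c)\notin\Hcal_0 \mid |\Delta|\leq R^2,\ |b|<1\} \\
\Hcal_\II^- & =\{(a,b,c)\notin\Hcal_0 \mid |\Delta|\leq R^2,\ |b|>1\} \\
\Hcal_\III & =\{(a,b,c)\notin\Hcal_0 \mid |\Delta|>R^2\}.
\end{split}
\end{equation}
For $p$ odd and $c=0$ these are the regions of \cite{ADP}, except that their last region is our $\Hcal_0\cup\Hcal_\III$. The inverse of a map in $\Hcal_\II^-$ is conjugate by a similarity to a map in $\Hcal_\II^+$. A map in $\Hcal_\I\cup\Hcal_\II^+$ is conjugate by a translation to one with $a,b,c\in\Ocal$, and {\em we always assume that this translation has been made}; see $\S$~\ref{NormalSect}.

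In region $\Hcal_\II^+$, the reduction $\Pbar$ of $P$ is a self-map of $\FF_q$. The {\em multiplier} of a cycle of $\Pbar$ is the product of the values of $\Pbar'$ along it. We call the cycle {\em critical} if its multiplier is zero, and {\em neutral} otherwise. Let $\Omega$ be the set of $x\in\Ocal$ whose reduction lies on a neutral cycle. Attractors, odometers and physical measures are defined in $\S$~\ref{PrelimSect}.

\begin{thm}\label{MainThm}
Let $K$ be any non-Archimedean local field and let $\phi$ be as in $(\ref{HenonDef})$.
\begin{itemize}
\item[{\bf (a)}] $J$ is compact, and it is empty precisely in region $\Hcal_0$.
\item[{\bf (b)}] $J$ is a ball of radius $1$ precisely in region $\Hcal_\I$.
\item[{\bf (c)}] In $\Hcal_\I\cup\Hcal_\II^+$, the map $\phi$ is an isometry of $J$, and $J$ is a disjoint union of cycles and odometers. Every bounded forward orbit is asymptotic to the orbit of a unique point of $J$, and is equidistributed on the cycle or odometer containing that point.
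\item[{\bf (d)}] In $\Hcal_\II^+$, the set $J$ is an attractor. It is the disjoint union of one attracting cycle for each critical cycle of $\Pbar$, of the same length, and of the graph
\[
\Gamma=\{(x,g^{-1}(x))\mid x\in\Omega\},
\]
where $g$ is an analytic isometry of $\Omega$ satisfying $g=P+bg^{-1}$. Thus $J$ is infinite if and only if $\Pbar$ has a neutral cycle, and it then has Hausdorff dimension $1$.
\item[{\bf (e)}] In $\Hcal_\III$, the restriction $\phi|_J$ is topologically conjugate to the shift on $\{0,1\}^\ZZ$.
\end{itemize}
\end{thm}

For odd $p$, parts {\bf (a)}, {\bf (b)} and {\bf (e)} are in \cite{ADP}, where it is also shown that $J$ is the recurrent set in case {\bf (c)} and an attractor in case {\bf (d)}. The description in {\bf (d)} gives \cite[Conjecture 1]{ADP} in the following stronger form.

\begin{thm}\label{ConjThm}
Let $a,b,c\in\Ocal$ with $0<|b|<1$.
\begin{itemize}
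\item[{\bf (a)}] Suppose $p$ is odd and $c=0$. Then $J$ is finite if and only if every orbit of $\overline a-x^2$ in $\FF_q$ passes through $0$. It is infinite whenever $1+4\overline a$ is a square in $\FF_q$, and it is infinite for all but $o(q)$ of the classes $\overline a$, as $q\to\infty$ through odd prime powers.
\item[{\bf (b)}] Suppose $p=2$. Then $J$ is infinite if $|c|=1$, and has exactly $q$ points if $|c|<1$.
\end{itemize}
\end{thm}

The $3$-adic attractors of \cite[Theorem 2]{ADP} are infinite and also minimal, meaning that every orbit in them is dense. Attractors of this kind exist for every prime.

\begin{thm}\label{PrimeThm}
\begin{itemize}
\item[{\bf (a)}] Let $K=\QQ_p$ and $|b|<1$. Assume that $|\Delta|=1/p$ if $p\geq5$, that $\Delta\in3+9\ZZ_3$ if $p=3$, and that $\Delta\in12+16\ZZ_2$ if $p=2$. Then $\phi$ is in region $\Hcal_\II^+$ and has an attractor $\Acal$ on which it is isometrically conjugate to $x\mapsto x+p$ on $p\ZZ_p$. Every forward orbit in the basin of $\Acal$ is equidistributed for the invariant probability measure on $\Acal$. If $p=2$, $3$ or $7$, then $\Acal=J$.
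\item[{\bf (b)}] For any $K$ and any $\phi$ in region $\Hcal_\II^+$, the whole of $J$ is infinite and minimal if and only if $K=\QQ_p$, $\Pbar$ has a neutral cycle, and $\phi$ has only one cycle on $(\ZZ/p^k\ZZ)^2$. Here $k=2$ for $p\geq5$ and $k=3$ for $p\leq3$.
\item[{\bf (c)}] Over $\QQ_5$, every map in region $\Hcal_\II^+$ has a periodic point.
\end{itemize}
\end{thm}

The maps of \cite[Theorem 2]{ADP} have $\Delta\equiv3\pmod 9$, so they fall under {\bf (a)}. Part {\bf (c)} shows that no choice of parameters in this region can achieve $\Acal=J$ for all primes.

Next we list all physical measures. Call $\phi$ {\em exceptional} if it is in region $\Hcal_\III$, $q=2$, $|b|\leq1$, and $|\Delta|=4$.

\begin{thm}\label{PhysicalThm}
\begin{itemize}
\item[{\bf (a)}] In $\Hcal_\II^+$ with $K=\QQ_p$, the indecomposable attractors are the attracting cycles and all of the odometers in $J$. Their invariant probability measures are precisely the physical measures, and their basins cover almost all of $J^+$. There are infinitely many of them if and only if $\Gamma$ contains a periodic point. This holds whenever $\Pbar$ has a cycle with multiplier other than $0$ and $1$. For $c=0$ it holds for all but $o(p)$ of the classes $\overline a$, as $p\to\infty$.
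\item[{\bf (b)}] In $\Hcal_\II^+$ with $K\neq\QQ_p$, the attracting cycles are the only indecomposable attractors, and they carry the only physical measures.
\item[{\bf (c)}] If $\phi$ is exceptional, then $J^+$ is open, and almost all of its points are equidistributed for the uniform Bernoulli measure on $J$. The set $J$ is an attractor if $|b|<1$ and a ball if $|b|=1$.
\item[{\bf (d)}] In every other case, $\phi$ has no attractor and no physical measure.
\end{itemize}
\end{thm}

An exceptional map over $\QQ_2$ is $(x,y)\mapsto(-\frac{3}{16}+2y-x^2,x)$. As $-\frac3{16}$ is not a square in $\QQ_2$, this example also shows that the emptiness criterion of \cite{ADP} has to be changed when $p=2$. The exceptional maps with $|b|<1$ are conjugate to the case $q=2$ of a family of degree $q$ studied by Petsche \cite{Petsche}, and for them {\bf (c)} is his result. An example with $b=1$ is due to Woodcock-Smart \cite{WS}. What is new here is that no other quadratic horseshoe carries a physical measure.

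Our last theorem is the counterpart of Theorem~\ref{MainThm} {\bf (e)} in the remaining regions. Let $L$ be a free $\ZZ_p$-module of finite rank, possibly zero, and let $\tau$ be an automorphism of $L$ of finite order prime to $p$. These data define a {\em rotation} of $L$ and a {\em screw motion} of $\ZZ_p\times L$, namely
\[
w\mapsto(1+p^2)\tau w \qquad\text{and}\qquad (t,w)\mapsto(t+1,\tau w).
\]
A {\em tower} of height $n$ over a map $f$ is a system consisting of $n$ disjoint open and closed sets, permuted cyclically, whose return map to one of them is conjugate to $f$.

\begin{thm}\label{ModelThm}
Let $K$ be a finite extension of $\QQ_p$.
\begin{itemize}
\item[{\bf (a)}] In $\Hcal_\I\cup\Hcal_\II^+\cup\Hcal_\II^-$, the restriction $\phi|_J$ is topologically conjugate to a finite disjoint union of towers over rotations and screw motions.
\item[{\bf (b)}] As $(a,b,c)$ ranges over $\Hcal$, the number of topological conjugacy classes of the maps $\phi|_J$ is finite if $K\neq\QQ_p$, and countably infinite if $K=\QQ_p$.
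\end{itemize}
\end{thm}

Several of our tools have precedents. The partition $(\ref{Regions})$ is modelled on \cite{ADP} and on the one-variable results of Benedetto-Briend-Perdry \cite{BBP}. The curve $\Gamma$ comes from a graph transform. An analytic attractor with a retraction onto it was constructed by Xie \cite[Appendix A]{Xie} for endomorphisms of affinoids whose reduction is an automorphism of its image. The decomposition of one-variable $p$-adic polynomials and power series into minimal sets is due to A.~Fan-Liao \cite{FL1} and S.~Fan-Liao \cite{FL2}, and minimality tests modulo $p^2$ or $p^3$ go back at least to Larin \cite{Larin}; we reprove the few facts of this kind that we need. Bounds for periods in characteristic zero are due to Pezda \cite{Pezda}. The two counting statements adapt arguments of Jones \cite{Jones} and Bridy-Garton \cite{BG}.

Two questions are not settled here. We do not know whether $\phi$ can have infinitely many periodic points in $\Hcal_\I\cup\Hcal_\II^+$ when $K$ has characteristic $p$, and we prove no analogue of Theorem~\ref{ModelThm} in that case. Also, Theorem~\ref{PrimeThm} {\bf (b)} is a finite test for each prime, but we do not know whether it can be passed for infinitely many primes.

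\subsection{Plan of the paper} In $\S$~\ref{PrelimSect} we fix terminology and collect facts about isometries and power series. In $\S$~\ref{GeneralSect} we normalize the map and locate its bounded orbits. In $\S$~\ref{AttractorSect} we treat regions $\Hcal_\I$ and $\Hcal_\II^\pm$, proving Theorem~\ref{MainThm} {\bf (c)} and {\bf (d)}, Theorems~\ref{ConjThm}, \ref{PrimeThm} and \ref{ModelThm}, and most of Theorem~\ref{PhysicalThm}. In $\S$~\ref{HorseshoeSect} we treat region $\Hcal_\III$ and complete the proofs of Theorems~\ref{MainThm} and \ref{PhysicalThm}.

\section{Isometries over non-Archimedean fields}\label{PrelimSect}

We give $K^d$ the maximum norm, and the Haar measure for which $\Ocal^d$ has mass $1$. The map $\phi$ multiplies Haar measure by $|b|$. We write $D_r(t)=\{x\in K\mid|x-t|\leq r\}$, and we call $t+\pi\Ocal$ a {\em residue disc} when $t\in\Ocal$.

As in \cite{ADP}, an {\em attractor} is a nonempty compact set $\Acal=\phi(\Acal)$, properly contained in an open set all of whose forward orbits tend to $\Acal$. It is {\em indecomposable} if it is not a disjoint union of two attractors. A point $z$ is {\em equidistributed} for a probability measure $\mu$ if $\frac1n\sum_{i<n}\delta_{\phi^i(z)}\to\mu$ weakly. We call $\mu$ {\em physical} if such points form a set of positive Haar measure.

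A distance-preserving self-map $f$ of a compact set $X\subseteq K^d$ is bijective. Given $z\in X$, let $n_k$ be the least $n\geq1$ with $\|f^n(z)-z\|\leq q^{-k}$. The closure $M$ of the orbit of $z$ meets exactly $n_k$ balls of radius $q^{-k}$, and $f$ permutes the resulting pieces of $M$ cyclically. Hence $f|_M$ is conjugate to $t\mapsto t+1$ on $\varprojlim\ZZ/n_k\ZZ$. If $M$ is infinite we call it an {\em odometer}. In either case $M$ is minimal, and each of its points is equidistributed for the measure $\mu_M$ which gives mass $1/n_k$ to each piece. The set $X$ is the disjoint union of these minimal sets.

\begin{lem}\label{DisplacementLem}
Suppose that $K$ has characteristic zero. Let $f$ be a self-map of a ball in $K^d$ such that $h=f-\id$ is $|p|^2$-Lipschitz. Then $\|f^n(u)-u\|=|n|\,\|h(u)\|$ for all $u$ and all $n\geq1$. In particular, every periodic point of $f$ is fixed.
\end{lem}
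\begin{proof}
The map $f$ is an isometry, so $\|f^i(u)-u\|\leq\|h(u)\|$ for all $i$. Therefore $f^n(u)-u=\sum_{i<n}h(f^i(u))$ differs from $nh(u)$ by at most $|p|^2\|h(u)\|$. This proves the formula when $p^2\nmid n$. Since $f^p-\id=\sum_{i<p}h\circ f^i$ is again $|p|^2$-Lipschitz, the general case follows by induction.
\end{proof}

Let $\Ocal\langle u\rangle$ be the ring of power series in $u=(u_1,\dots,u_d)$ whose coefficients lie in $\Ocal$ and tend to zero. Congruences between power series are always coefficientwise.

\begin{lem}\label{CongruenceLem}
If $f\in\Ocal\langle u\rangle^d$ and $f\equiv\id\pmod{\pi^j}$ with $j\geq1$, then $f^p\equiv\id$ modulo the ideal $(p\pi^j,\pi^{pj})$.
\end{lem}
\begin{proof}
The linear operator $Dh=h\circ f-h$ maps $\Ocal\langle u\rangle$ into $\pi^j\Ocal\langle u\rangle$. Apply $(1+D)^p-1=\sum_{i=1}^p\binom piD^i$ to the coordinate functions.
\end{proof}

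We also use Poonen's form \cite[Theorem 1]{Poonen} of a theorem of Bell. {\em Suppose that $K$ has characteristic zero and that $f\in\Ocal\langle u\rangle^d$ satisfies $f\equiv\id\pmod{p^s}$ with $s>1/(p-1)$. Then there is an element of $\Ocal\langle u,t\rangle^d$ whose value at $t=n$ is $f^n(u)$ for every integer $n\geq0$.}

\section{General properties of the family}\label{GeneralSect}

\subsection{Normal forms}\label{NormalSect} Conjugation by $(x,y)\mapsto(x+t,y+t)$ replaces $(a,b,c)$ with $(Q(t),b,c-2t)$, and $Q(x)$ with $Q(x+t)$. It preserves $\Delta$ and each of the five regions. The similarity $\lambda(x,y)=(-by,-bx)$ of \cite{ADP} satisfies
\begin{equation}\label{Involution}
\lambda^{-1}\circ\phi_{a,b,c}^{-1}\circ\lambda=\phi_{a/b^2,\,1/b,\,-c/b}.
\end{equation}

Outside $\Hcal_0$ we can translate so that $|a|\leq R^2$. If also $|\Delta|\leq R^2$, then $|b+c-1|\leq R$, and so $|c|\leq R$. In $\Hcal_\I\cup\Hcal_\II^+$ this says that $a,b,c\in\Ocal$. Conversely, all parameters in $\Ocal$ belong to $\Hcal_\I\cup\Hcal_\II^+$. In $\Hcal_\II^-$ it says that the right side of $(\ref{Involution})$ has parameters in $\Ocal$, and so lies in $\Hcal_\II^+$.

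\begin{lem}\label{HenselLem}
If $|Q(t)|<|\Delta|$ for some $t\in K$, then $Q$ has a root in $K$. In particular this is so in region $\Hcal_\III$.
\end{lem}
\begin{proof}
Since $Q'(t)^2=\Delta-4Q(t)$, the element $\epsilon=Q(t)/Q'(t)^2$ has $|\epsilon|<1$. We have $Q(t+Q'(t)u)=Q'(t)^2(\epsilon+u-u^2)$, and Hensel's lemma applies.
\end{proof}

\subsection{Bounded orbits} From now on we write $\phi^n(z)=(x_n,x_{n-1})$. For a second point $z'$ we write $\phi^n(z')=(x'_n,x'_{n-1})$ and $d_n=|x_n-x_n'|$. A sequence $(x_n)$ comes from an orbit if and only if
\begin{equation}\label{Recurrence}
Q(x_n)=(x_{n+1}-x_n)+b(x_n-x_{n-1})\qquad\text{for all }n.
\end{equation}
Let $\alpha,\beta$ be the roots of $Q$ in an algebraic closure of $K$, put $\delta=|\alpha-\beta|=|\Delta|^{1/2}$, and define the compact set
\[
S=\{z\in K^2\mid\|z-(\alpha,\alpha)\|\leq\max(\delta,R)\}.
\]

\begin{prop}\label{BoundedProp}
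\begin{itemize}
\item[{\bf (a)}] A bounded forward or backward orbit eventually stays in $S$, and $J=\bigcap_{n\in\ZZ}\phi^n(S)$. An unbounded forward orbit tends to infinity.
\item[{\bf (b)}] In $\Hcal_0$, the sets $J^+$ and $J^-$ are empty.
\item[{\bf (c)}] In $\Hcal_\I\cup\Hcal_\II^+$ we have $J^+=\bigcup_{n\geq0}\phi^{-n}(\Ocal^2)$ and $J^-=J=\bigcap_{n\geq0}\phi^n(\Ocal^2)\neq\emptyset$. In $\Hcal_\I$ all three sets equal $\Ocal^2$, and $\phi$ is an isometry of $\Ocal^2$.
\end{itemize}
\end{prop}
\begin{proof}
{\bf (a)} For $z\in J^+$ let $r=\limsup_{n\to+\infty}|x_n-\alpha|$. By $(\ref{Recurrence})$, $\limsup|Q(x_n)|\leq Rr$. On the other hand $|Q(x)|=|x-\alpha|^2$ when $|x-\alpha|>\delta$. So $r>\max(\delta,R)$ would give $r^2\leq Rr$, which is absurd. As $K(\alpha)$ is discretely valued, $|x_n-\alpha|\leq\max(\delta,R)$ for large $n$. The same argument works for $z\in J^-$ with $n\to-\infty$, and for $z\in J$ with the supremum over $\ZZ$.

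Choose $R_0$ such that $|P(x)|>R|x|$ for $|x|>R_0$. An unbounded forward orbit has $|x_n|>\max(R_0,|x_{n-1}|)$ for some $n$. Then $|x_{n+1}|=|P(x_n)|>|x_n|$, and inductively $|x_n|$ increases to infinity.

{\bf (b)} If $J^+\cup J^-\neq\emptyset$, then {\bf (a)} and $(\ref{Recurrence})$ give $t\in K$ with $|Q(t)|\leq R\max(\delta,R)$. If $\delta\leq R$, this excludes $\Hcal_0$. If $\delta>R$, then $Q$ has a root in $K$ by Lemma~\ref{HenselLem}, which also excludes $\Hcal_0$.

{\bf (c)} Here $S=\Ocal^2$ and $\phi(\Ocal^2)\subseteq\Ocal^2$, so the first assertion follows from {\bf (a)} and compactness. If $|b|=1$, then both $\phi$ and $\phi^{-1}$ have coefficients in $\Ocal$, so both are nonexpanding self-maps of $\Ocal^2$.
\end{proof}

Together with $(\ref{Involution})$ and Lemma~\ref{HenselLem}, this proves Theorem~\ref{MainThm} {\bf (a)}.

\section{Regions $\Hcal_\I$ and $\Hcal_\II^\pm$: invariant curves and odometers}\label{AttractorSect}

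\subsection{The structure of the attractor} In this subsection $a,b,c\in\Ocal$ and $|b|<1$. Thus $\overline{x}_{n+1}=\Pbar(\overline{x}_n)$ along any orbit in $\Ocal^2$. Every bounded forward orbit eventually lies over a cycle of $\Pbar$. If $z\in J$, then each $\overline x_n$ has preimages of all orders in the finite set $\FF_q$, and so it is periodic. Hence the whole orbit of $z$ lies over a single cycle. We consider the two kinds of cycle in turn.

\begin{lem}\label{SinkLem}
Let $D$ be the residue disc of a point on a critical cycle of length $m$. Then $J\cap(D\times\Ocal)$ is a single point. It has minimal period $m$, and it attracts all of $D\times\Ocal$ under $\phi^m$.
\end{lem}
\begin{proof}
Let $z,z'\in D\times\Ocal$ and $r=\|z-z'\|$. Then $d_n\leq r$ for $n\geq-1$, and
\[
d_{n+1}\leq\max(|P(x_n)-P(x_n')|,|b|d_{n-1})\leq\max(d_n,r/q).
\]
For some $0\leq j<m$ we have $\Pbar'(\overline x_j)=0$, and then $|P(x_j)-P(x_j')|\leq d_j/q$. Hence $d_n\leq r/q$ for all $n>j$. So $\phi^{2m}$ is a contraction of $D\times\Ocal$. Its unique fixed point is also fixed by $\phi^m$, and it is the only point of $\bigcap_k\phi^{2mk}(D\times\Ocal)$. This intersection contains $J\cap(D\times\Ocal)$.
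\end{proof}

Let $\Fcal$ be the ring of functions on $\Omega$ which are given on each residue disc $t+\pi\Ocal$ by a series in $\Ocal[\![x-t]\!]$. This condition does not depend on the center $t$, and $\Fcal$ is $\pi$-adically complete.

\begin{lem}\label{GraphLem}
Every $g\in P+\pi\Fcal$ is an isometry of $\Omega$ onto itself, with $g^{-1}\in\Fcal$. Exactly one such $g$ satisfies $g=P+bg^{-1}$.
\end{lem}
\begin{proof}
The map $g$ permutes the residue discs of $\Omega$ in the same way as $\Pbar$. On $t+\pi\Ocal$, the series $g(x)-g(t)$ has no constant term and a unit linear coefficient, so it has a compositional inverse with coefficients in $\Ocal$. Thus $g^{-1}\in\Fcal$. Since $g$ and $g^{-1}$ are nonexpanding, they are isometries.

Suppose that $g_1,g_2\in P+\pi\Fcal$ are congruent modulo $\pi^k\Fcal$. Then $f\circ g_1\equiv f\circ g_2\pmod{\pi^k\Fcal}$ for every $f\in\Fcal$. Taking $f=g_2^{-1}$ and composing on the right with $g_1^{-1}$, we get $g_2^{-1}\equiv g_1^{-1}\pmod{\pi^k\Fcal}$. As $|b|<1$, the map $g\mapsto P+bg^{-1}$ is therefore a contraction of $P+\pi\Fcal$.
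\end{proof}

Fix this $g$, and let $\Gamma$ be the graph of $g^{-1}$. Then $\phi(x,g^{-1}(x))=(g(x),x)$. So $\phi(\Gamma)=\Gamma$, and the first projection is an isometry $\Gamma\to\Omega$ conjugating $\phi$ to $g$. We use it to identify $\Gamma$ with $\Omega$.

\begin{prop}\label{RetractionProp}
We have $J\cap(\Omega\times\Ocal)=\Gamma$, and $\phi$ is an isometry of $J$. For each $z\in J^+$ there is a unique $\rho(z)\in J$ with $\|\phi^n(z)-\phi^n(\rho(z))\|\to0$ as $n\to+\infty$. The map $\rho$ is continuous and commutes with $\phi$. If $E\subseteq\Gamma$ is an invariant Borel set, then $\rho^{-1}(E)$ is null in $K^2$ if and only if $E$ is null in $\Omega$.
\end{prop}
\begin{proof}
On $\Omega\times\Ocal$ put $w(x,y)=y-g^{-1}(x)$. Then $\phi(x,y)=(g(x)+bw,x)$, and since $g$ is an isometry,
\[
|w\circ\phi|=|x-g^{-1}(g(x)+bw)|=|b|\,|w|.
\]
As $|w|\leq1$, a point whose backward orbit stays in $\Omega\times\Ocal$ has $w=0$. This proves the first claim. Points of $J$ over distinct residue discs are at distance $1$, and so are their images. With Lemma~\ref{SinkLem}, it follows that $\phi$ is an isometry of $J$. This gives the uniqueness of $\rho(z)$.

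For $z\in\Omega\times\Ocal$ we have
\[
|g^{-n-1}(x_{n+1})-g^{-n}(x_n)|=|x_{n+1}-g(x_n)|=|b|^{n+1}|w(z)|.
\]
So $g^{-n}(x_n)$ converges uniformly to some $u(z)\in\Omega$, and $|x_n-g^n(u(z))|\leq|b|^{n+1}$. We take $\rho(z)$ to be the point of $\Gamma$ over $u(z)$. On the sets $D\times\Ocal$ of Lemma~\ref{SinkLem}, $\rho$ exists and is constant. Every point of $J^+$ has an iterate in one of these open sets, so the formula $\rho=\phi^{-n}\circ\rho\circ\phi^n$ extends $\rho$ continuously to $J^+$.

Finally, let $z,z'\in\Omega\times\Ocal$ have the same second coordinate $y$. Since $P$ is an isometry of $\Omega$, $|b|<1$ and $d_{-1}=0$, induction gives $d_n=d_0$ for $n\geq0$. Hence $x\mapsto u(x,y)$ is an isometry of $\Omega$, and it preserves Haar measure. By Fubini's theorem, $\rho^{-1}(E)\cap(\Omega\times\Ocal)$ has the same measure as $E$. The preimages of this set under the maps $\phi^n$ exhaust $\rho^{-1}(E)$.
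\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm} {\bf (c)} and {\bf (d)}]
In $\Hcal_\II^+$, Lemma~\ref{SinkLem} and Proposition~\ref{RetractionProp} give the description of $J$. In particular $J$ is null in $K^2$, so it is properly contained in the open set $J^+$, which it attracts. In $\Hcal_\I$ we have $J^+=J$ and we put $\rho=\id$. In both regions $\phi|_J$ is an isometry, so $\S$~\ref{PrelimSect} applies. A point $z\in J^+$ is equidistributed for $\mu_M$, where $M$ is the minimal set containing $\rho(z)$.
\end{proof}

\subsection{Counting parameters} The map $\overline a-x^2$ is conjugate to $f(x)=x^2+t$ with $t=-\overline a$. We use the Chebotarev theorem in the following form \cite[Proposition 6.4.8]{FJ}. Consider a finite Galois extension of $\FF_q(t)$ with geometric Galois group $W$, and a conjugation-invariant subset $C$ of the coset of $W$ which acts as Frobenius on the constants. Then the number of unramified $t\in\FF_q$ with Frobenius class in $C$ is $q|C|/|W|+O(\sqrt q)$, where the implied constant depends only on the degree and the genus of the extension.

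Part {\bf (a)} below is a version, uniform in $p$, of a theorem of Jones \cite{Jones}. We follow his method, which includes an argument of Stoll \cite{Stoll}.

\begin{lem}\label{CountLem}
\begin{itemize}
\item[{\bf (a)}] For odd $q$, the number of $t\in\FF_q$ for which $0$ is periodic under $f$ is $o(q)$.
\item[{\bf (b)}] For all but $o(p)$ values $t\in\FF_p$, the map $f$ has a cycle in $\FF_p$ whose multiplier is neither $0$ nor $1$.
\end{itemize}
\end{lem}
\begin{proof}
{\bf (a)} Regard $t$ as a variable. The polynomial $v_n(t)=f^n(0)$ has degree $2^{n-1}$ and is congruent to $t$ modulo $t^2$. Thus $f^n(x)$ is Eisenstein at $t$, and it is separable because $p$ is odd. Let $E_n$ be its splitting field over $\overline\FF_q(t)$. The Galois group $W_n$ is a $2$-group, transitive on the roots. The extension is unramified away from $\infty$ and the zeros of $v_1\cdots v_n$. It is tame, so its genus is bounded in terms of $n$.

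Let $\ell$ be prime. Since $v_\ell/t$ has odd degree, it has a root $t_0\neq0$ of odd multiplicity. At $t_0$ the point $0$ has minimal period $\ell$, so $E_{\ell-1}$ is unramified there. Hence $v_\ell$ is not a square in $E_{\ell-1}$. Now $E_\ell$ is generated over $E_{\ell-1}$ by the square roots of the elements $\theta-t$, where $f^{\ell-1}(\theta)=0$, and the product of these elements is $\pm v_\ell$. Their multiplicative relations modulo squares form an $\FF_2$-vector space on which the $2$-group $W_{\ell-1}$ acts. If this space were nonzero it would contain a nonzero fixed vector, and by transitivity the full product would be a square. So there are no relations, and $W_\ell$ contains all sign changes of these square roots.

Fix $n$, and choose $\sigma$ uniformly in the Frobenius coset of $W_n$ in the Galois group of $f^n$ over $\FF_q(t)$. For $k\leq n$, let $X_k$ be the number of roots of $f^k$ fixed by $\sigma$, and let $s_k$ be the probability that $X_k>0$. The $s_k$ are nonincreasing, and $X_k$ has mean $1$ by transitivity. For a prime $\ell\leq n$, given the action of $\sigma$ on the roots of $f^{\ell-1}$, the probability that $X_\ell=0$ is $2^{-X_{\ell-1}}$. Jensen's inequality on the event $X_{\ell-1}>0$ gives
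\[
s_{\ell-1}-s_\ell\geq s_{\ell-1}2^{-1/s_{\ell-1}}\geq s_n2^{-1/s_n}.
\]
Summing over the primes $\ell\leq n$, we see that $s_n\to0$ uniformly in $q$. If $0$ is periodic for a parameter in $\FF_q$, then $f^n$ has a root in $\FF_q$. This happens for $s_nq+O_n(\sqrt q)$ parameters, and {\bf (a)} follows.

{\bf (b)} By theorems of Bousch \cite{Bousch} and Morton \cite{Morton} (see also \cite{Doyle}), the polynomial $f^n(x)-x$ is separable over $\CC(t)$, and its Galois group consists of all permutations of the roots which commute with $f$. This group is $\prod_{m\mid n}(\ZZ/m\ZZ)\wr S_{r_m}$, where $r_m\geq1$ is the number of $m$-cycles. For $p$ large in terms of $n$, it is also the geometric and the arithmetic Galois group over $\FF_p(t)$.

A random element of the $m$-th factor preserves some cycle with probability at least $1/2$, so it fixes some root with probability at least $1/(2m)$. Hence $f^n(x)-x$ has a root in $\FF_p$ for all but at most
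\[
p\prod_{m\mid n}\Big(1-\frac1{2m}\Big)+O_n(\sqrt p)
\]
parameters. If the cycle of this root has multiplier $0$ or $1$, then $t$ is a zero of $v_n$ or of the discriminant of $f^n(x)-x$. For large $p$ this excludes only $O_n(1)$ parameters. The product tends to zero along $n=k!$, which proves {\bf (b)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ConjThm}]
We apply Theorem~\ref{MainThm} {\bf (d)}. In case {\bf (a)}, a cycle is critical exactly when it contains $0$, which gives the criterion. If $1+4\overline a$ is a square, then $x^2+x-\overline a$ has its roots in $\FF_q$. They sum to $-1$, so one of them is nonzero, and it is a neutral fixed point. If $J$ is finite then $0$ is periodic, so Lemma~\ref{CountLem} {\bf (a)} gives the count.

In case {\bf (b)}, $\Pbar'$ is the constant $\overline c$. If $\overline c\neq0$, every cycle is neutral. If $\overline c=0$, every cycle is critical and $\Pbar$ is a permutation of $\FF_q$.
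\end{proof}

\subsection{Minimal sets and physical measures}\label{CellSect} In $\Hcal_\I$ let $X=\Ocal^2$ and $d=2$. In $\Hcal_\II^+$ let $X=\Gamma$, identified with $\Omega$, and $d=1$. In both cases $X$ is a union of at most $q^2$ balls $z_0+\pi\Ocal^d$, which we call {\em cells}, and $\phi$ permutes them. On a cell we use the coordinate $u\in\Ocal^d$ given by $z=z_0+\pi u$.

In these coordinates each positive iterate of $\phi$ is an element of $\Ocal\langle u\rangle^d$. Its terms of degree $j\geq1$ are divisible by $\pi^{j-1}$, and its reduction is an invertible affine map of $\FF_q^d$. Hence there is an integer $N\geq1$, depending only on $K$, such that $\psi=\phi^N$ preserves each cell and $\psi\equiv\id\pmod\pi$ on it. In characteristic zero we use Lemma~\ref{CongruenceLem} to enlarge $N$ so that $\psi\equiv\id\pmod{p^2}$.

\begin{prop}\label{MinimalProp}
Let $M\subseteq X$ be an odometer.
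\begin{itemize}
\item[{\bf (a)}] If $K$ has characteristic $p$, then $M$ has Hausdorff dimension $0$.
\item[{\bf (b)}] If $K$ has characteristic zero, then $M$ has Hausdorff dimension $1/[K:\QQ_p]$. If $K=\QQ_p$ and $d=1$, then $M$ is open in $X$.
\end{itemize}
Moreover, in characteristic zero $X$ contains at most $2^N$ periodic points.
\end{prop}
\begin{proof}
{\bf (a)} By Lemma~\ref{CongruenceLem}, $\psi^{p^k}\equiv\id\pmod{\pi^{p^k}}$. So for every $k$, the set $M$ is covered by $Np^k$ balls of radius $q^{-p^k}$.

{\bf (b)} By Lemma~\ref{DisplacementLem}, $n\mapsto\psi^n(u)$ extends continuously to $\ZZ_p$, and
\begin{equation}\label{Flow}
\|\psi^t(u)-\psi^{t'}(u)\|=|t-t'|\,\|\psi(u)-u\|\qquad(t,t'\in\ZZ_p).
\end{equation}
Thus $M$ is a finite union of sets similar to $\ZZ_p\subseteq K$. Since $|p|=p^{-[K:\QQ_p]}$, this gives the dimension. If $K=\QQ_p$ and $d=1$, then $t\mapsto\psi^t(u)$ maps $\ZZ_p$ into the disc of radius $|\psi(u)-u|$ about $u$. After rescaling it is a distance-preserving self-map of $\ZZ_p$, so it is onto. Hence $M$ is open.

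By $(\ref{Flow})$, all periodic points in $X$ are fixed by $\phi^N$. They correspond to solutions of the equations $x_i^2=a+cx_i+bx_{i-1}-x_{i+1}$, for $i\in\ZZ/N\ZZ$. The coordinate ring of this system is spanned by the $2^N$ squarefree monomials, so there are at most $2^N$ solutions.
\end{proof}

Suppose a neutral cycle of length $m$ has multiplier different from $1$, and let $F$ be the map induced by $\phi^m$ on one of its cells. Then $F(u)-u$ reduces to a polynomial of degree exactly one, so $F$ has a fixed point by Hensel's lemma. Together with Lemma~\ref{SinkLem}, this shows:
\begin{equation}\label{Lift}
\text{\em over each cycle of $\Pbar$ with multiplier $\neq1$ there is a periodic point of $\phi$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{PhysicalThm} outside region $\Hcal_\III$]
By Proposition~\ref{BoundedProp} {\bf (a)}, a map for which $J^+$ is null has no attractor and no physical measure. This covers $\Hcal_0$. It also covers $\Hcal_\II^-$ by $(\ref{Involution})$, because $J^-=J$ is null in $\Hcal_\II^+$.

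In $\Hcal_\I\cup\Hcal_\II^+$, the only candidates for physical measures are the $\mu_M$, and the set of points equidistributed for $\mu_M$ is $\rho^{-1}(M)$. In $\Hcal_\I$ this set is $M$, which is null by Proposition~\ref{MinimalProp}. There is no attractor in $\Hcal_\I$ either, since the distance to a compact invariant set is constant along every orbit in $J^+=J$.

Now consider $\Hcal_\II^+$. An attractor lies in $J$, and the distance to it is constant along orbits in $J$, so it is open in $J$. Conversely, a nonempty invariant set $\Acal$ which is open and closed in $J$ attracts the open set $\rho^{-1}(\Acal)$, and so it is an attractor. If $\Acal$ is not minimal, then the points of $\Acal$ within a small distance of a minimal subset form a proper invariant open and closed subset. So the indecomposable attractors are the minimal sets which are open in $J$.

The cycles of Lemma~\ref{SinkLem} are open in $J$, and their measures are physical. By Proposition~\ref{MinimalProp}, a minimal set in $\Gamma$ is open if $K=\QQ_p$ and the set is an odometer, and it is null in $\Omega$ in every other case. Proposition~\ref{RetractionProp} now gives {\bf (b)} and the two lists in {\bf (a)}.

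Let $K=\QQ_p$, and let $E$ be the finite set of periodic points in $\Gamma$. The basins cover $J^+\setminus\rho^{-1}(E)$, and $\rho^{-1}(E)$ is null. The odometers partition $\Gamma\setminus E$ into compact open sets, so they are finite in number if and only if $\Gamma\setminus E$ is compact. Since $\Gamma$ has no isolated points, this means that $E=\emptyset$. The last two assertions of {\bf (a)} follow from $(\ref{Lift})$ and Lemma~\ref{CountLem} {\bf (b)}.
\end{proof}

\subsection{Minimal attractors over $\QQ_p$} Minimality of a return map can be read off from a single congruence.

\begin{lem}\label{MinimalityLem}
Let $F\in\ZZ_p\langle u\rangle$ satisfy $F(u)\equiv u+\gamma_0+p(\gamma_1u+\gamma_2u^2)\pmod{p^2}$, where $\gamma_i\in\ZZ_p$ and $\gamma_0$ is a unit. Put
\[
\kappa=\gamma_0+\sum_{j=0}^{p-1}(\gamma_1j+\gamma_2j^2).
\]
If $\kappa$ is a unit, then $F$ is isometrically conjugate to $t\mapsto t+1$ on $\ZZ_p$. Otherwise $F$ is not transitive on $\ZZ/p^2\ZZ$. For $p\geq5$, $\kappa$ is always a unit.
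\end{lem}
\begin{proof}
Since $F^i(u)\equiv u+i\gamma_0\pmod p$, we have
\[
F^p(u)-u\equiv p\gamma_0+p\sum_{i=0}^{p-1}\big(\gamma_1(u+i\gamma_0)+\gamma_2(u+i\gamma_0)^2\big)\equiv p\kappa\pmod{p^2}.
\]
For the second congruence, note that the coefficients of $u$ and $u^2$ in the sum are divisible by $p$, and that $i\gamma_0$ runs through $\FF_p$. If $p\mid\kappa$, then $F^p$ is the identity modulo $p^2$. Suppose $\kappa$ is a unit. Then $|F^n(u)-u|=|n|$ for all $n\geq1$: this is clear if $p\nmid n$, and otherwise it follows from Lemma~\ref{DisplacementLem} applied to $F^p$. Hence $n\mapsto F^n(0)$ extends to an isometry of $\ZZ_p$, which is the required conjugacy. For $p\geq5$, both $\sum j$ and $\sum j^2$ are divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PrimeThm}]
{\bf (a)} Translate so that $c=1+p-b$. Then $a=(\Delta-p^2)/4=p\gamma$, where $\gamma$ is a unit, and $\gamma\equiv1\pmod3$ if $p=3$. Thus $\phi$ is in $\Hcal_\II^+$, and $0$ is a neutral fixed point of $\Pbar(x)=x-x^2$. Let $\Acal$ be the cell over it. This set is invariant, open and closed in $J$, so it is an attractor with basin $\rho^{-1}(\Acal)$.

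For $F(u)=g(pu)/p$, the equation $g=P+bg^{-1}$ becomes
\begin{equation}\label{CellEquation}
F(u)=a/p+cu-pu^2+bF^{-1}(u).
\end{equation}
Hence $F(u)\equiv u+\gamma$ and $F^{-1}(u)\equiv u-\gamma$ modulo $p$. Substituting the latter in $(\ref{CellEquation})$ gives
\[
F(u)\equiv u+\gamma(1-b)+p(u-u^2)\pmod{p^2}.
\]
Modulo $p$ we find $\kappa\equiv\gamma$ if $p\neq3$, and $\kappa\equiv\gamma-2\equiv-1$ if $p=3$. Lemma~\ref{MinimalityLem} gives the conjugacy, and Theorem~\ref{MainThm} {\bf (c)} gives the equidistribution.

We have $\Acal=J$ when every orbit of $x-x^2$ in $\FF_p$ reaches $0$. This is clear for $p=2$. For $p=3$ we have $2\mapsto1\mapsto0$. For $p=7$ we have $4\mapsto2\mapsto5\mapsto1\mapsto0$, $6\mapsto5$ and $3\mapsto1$.

{\bf (b)} Since $J=\bigcap_n\phi^n(\Ocal^2)$, the periodic points of $\phi$ modulo $\pi^k$ are exactly the reductions of the points of $J$. The conditions are therefore necessary, by Theorem~\ref{MainThm} {\bf (d)} and Theorem~\ref{PhysicalThm} {\bf (b)}.

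Conversely, assume that they hold. Then $\Pbar$ has only one cycle, $J=\Gamma$, and the return map $F$ to a cell is transitive on $\ZZ/p^{k-1}\ZZ$. A transitive affine map of $\FF_p$ is a nonzero translation, so $F$ has the form required in Lemma~\ref{MinimalityLem}. That lemma shows that $F$ is minimal, and hence so is $J$.

{\bf (c)} We may take $c=0$. For $\overline a=0,1,2,3,4$, the map $\overline a-x^2$ on $\FF_5$ has respectively the cycles $\{0\}$, $\{0,1\}$, $\{1\}$, $\{2,4\}$, $\{0,4,3\}$, with multipliers $0,0,3,2,0$. Now apply $(\ref{Lift})$.
\end{proof}

\subsection{Topological models} Let $G=C\times\ZZ_p$, where $C=\ZZ/N'\ZZ$ and $p\nmid N'$. We regard $\ZZ$ as a dense subgroup of $G$, with generator $1=(1,1)$. Consider an analytic action of $G$ on a compact $\QQ_p$-analytic manifold $X$, preserving an ultrametric which defines the topology. Call the action {\em admissible} if only finitely many points are periodic, and if at every other point $z$ the map $t\mapsto(0,t)z$ has nonzero derivative $\xi_z$ at $t=0$.

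\begin{prop}\label{ActionProp}
For an admissible action, the action of the generator $1$ is conjugate to a finite disjoint union of towers over screw motions and rotations, with one tower over a rotation for each periodic orbit.
\end{prop}
\begin{proof}
We use the usual slice construction for compact groups. Recall that a finite group $H$ fixing a point $z$ acts linearly in a suitable chart with values in the tangent space $T_z$. Indeed, if $\theta$ is a chart centered at $z$ whose derivative is the identity, then $|H|^{-1}\sum_{h\in H}(D_zh)^{-1}\circ\theta\circ h$ is an equivariant one.

{\em Step 1: tubes.} Let $z$ be nonperiodic. Its stabilizer $H$ meets $\ZZ_p$ trivially, so $H\subseteq C$. The {\em type} of $z$ is the pair consisting of $H$ and the isomorphism class of the $\QQ_p[H]$-module $T_z$. Choose an $H$-stable complement to the fixed line $\QQ_p\xi_z$, and a small $H$-stable lattice $L$ in this complement. Using a linearizing chart we obtain an equivariant map
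\[
G\times_HL\to X,\qquad[\gamma,w]\mapsto\gamma w.
\]
It is injective on the compact zero section $G/H$, and it is a local isomorphism along this section by the inverse function theorem. So it is an analytic open embedding once $L$ is small enough. We call the image of such an embedding a {\em tube} around $z$.

Let $n=[C:H]$, and let $\tau$ be the action on $L$ of the generator $n$ of $H$. The tube is a tower of height $n$ over the map $(t,w)\mapsto(t+n,\tau w)$ of $\ZZ_p\times L$. As $n$ is a unit in $\ZZ_p$, this map is conjugate to a screw motion. Since $\ZZ_p[H]$ is a product of discrete valuation rings, the module $L$ is determined by $L\otimes\QQ_p$. Hence tubes around points of the same type are conjugate.

{\em Step 2: an open invariant set without periodic points is a disjoint union of at most countably many tubes.} Such a set is a countable union of tubes. Taking successive differences, it suffices to treat a compact open invariant subset $G\times_HE$ of a tube. For large $j$, the set $E$ is a finite union of cosets of $p^jL$. Let $H'\subseteq H$ be the stabilizer of one of these cosets. Averaging over $H'$, whose order is a unit, gives a point $w$ of the coset with stabilizer $H'$. The $G$-orbit of the coset is then $G\times_{H'}(w+p^jL)$, a tube around $w$.

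{\em Step 3: periodic orbits.} Let $z$ have minimal period $n$. Its stabilizer is the closure of $n\ZZ$, which we identify with a group $G'=C'\times\ZZ_p$ of the same form as $G$, with $n$ as generator. Choose a ball $U$ about $z$ which lies in a linearizing chart for $C'$, contains no other periodic point, and has disjoint images under $0,1,\dots,n-1$. Let $\tau$ be the action of $(1,0)\in G'$ on $T_z$, and let $L\subseteq T_z$ be a $\tau$-stable lattice. The rotation $(1+p^2)\tau$ generates an admissible action of $G'$ on $L$, namely $(i,t)w=(1+p^2)^t\tau^iw$. We claim that the actions of $G'$ on $U$ and on $L$ are conjugate.

In both $U\setminus\{z\}$ and $L\setminus\{0\}$, the type of a point $w\in T_z$ consists of its stabilizer for the linear action of $C'$, together with the restriction of $T_z$ to this stabilizer. It is unchanged when $w$ is multiplied by $p$. So the same finitely many types occur in the two punctured spaces, and each occurs arbitrarily near the puncture.

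In either space, choose for each type a sequence of points of that type tending to the puncture, with all the chosen points on different spheres about the puncture. These spheres are open and invariant, so we can choose a tube around each point inside its sphere. The union of these tubes is closed in the punctured space, and we decompose its complement by Step 2. Each punctured space is now a disjoint union of a countably infinite number of tubes of each type. By Step 1 the two spaces are conjugate, and a conjugacy extends to their one-point compactifications $U$ and $L$. This proves the claim.

Thus each periodic orbit has an open and closed neighborhood which is a tower over a rotation, and we may take these neighborhoods to be disjoint. The rest of $X$ is compact, so by Step 2 it is a finite disjoint union of tubes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ModelThm}]
{\bf (a)} Let $X$, $N$ and $\psi$ be as in $\S$~\ref{CellSect}. By Poonen's theorem, $\psi^t(u)$ is analytic in $(t,u)$ on each cell. So the iterates of $\phi$ extend to an analytic action on $X$ of $G=\varprojlim\ZZ/Np^j\ZZ\cong\ZZ/N'\ZZ\times\ZZ_p$, where $N'$ is the prime-to-$p$ part of $N$. Every element of $G$ acts by a $K$-analytic isometry. The action is admissible by Proposition~\ref{MinimalProp} and $(\ref{Flow})$, so Proposition~\ref{ActionProp} applies. The set $J\setminus X$ consists of cycles, which are towers over the rotation with $L=0$. The same argument applies to $\phi^{-1}$, and this covers $\Hcal_\II^-$.

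{\bf (b)} Regions $\Hcal_0$ and $\Hcal_\III$ contribute at most two classes, by Theorem~\ref{MainThm} {\bf (a)} and {\bf (e)}. In the other regions $J\setminus X$ has at most $q$ points. The towers in $X$ have height at most $N$, with $\tau^{N'}=1$ and with $L$ of rank at most $2[K:\QQ_p]$. So only finitely many kinds of tower occur, and there are at most countably many classes. The number of towers over rotations in $X$ is at most $2^N$.

Suppose $K\neq\QQ_p$. The stabilizer $H$ of a nonperiodic point acts $K$-linearly on $T_z$, so it fixes $K\xi_z$, which is larger than $\QQ_p\xi_z$. Hence the module $L$ of a tube splits as $L^H\oplus L'$ with $L^H\neq0$. The Cantor set $L^H$ is homeomorphic to two disjoint copies of itself, so a disjoint union of two tubes of the same type is conjugate to one. We may therefore keep at most one tube of each type, and only finitely many classes remain.

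Finally let $K=\QQ_p$. Take $|b|<1$, $c=1-b$ and $a=p^{2k+1}$ with $k\geq1$. Then $\Pbar(x)=x-x^2$ and $Q(x)=a-x^2$, so $\phi$ has no fixed point. On the cell over $0$, equation $(\ref{CellEquation})$ gives $F(u)\equiv u-pu^2\pmod{p^2}$. Every periodic point of $F$ is fixed. For odd $p$ this follows from Poonen's theorem, since an element of $\ZZ_p\langle t\rangle$ with infinitely many zeros vanishes. For $p=2$ it follows from Lemma~\ref{DisplacementLem} on each class modulo $2$. So the cell contains no periodic point, and it is a finite union of odometers by Proposition~\ref{MinimalProp}. By Lemma~\ref{CongruenceLem}, each of them is conjugate to $t\mapsto t+1$ on $\ZZ_p$.

Since $g$ is an isometry, $(\ref{Recurrence})$ gives $|g(x)-x|=|Q(x)|$. Hence the spheres $|x|=p^{-j}$ with $1\leq j\leq k$ are invariant, and the cell contains at least $k$ odometers. Any other minimal set of $J$ maps onto a cycle of $\Pbar$ of length $m$ with $1<m<p$, so it is not conjugate to $t\mapsto t+1$ on $\ZZ_p$. The number of minimal sets conjugate to this odometer is thus a conjugacy invariant which is finite and at least $k$. As $k$ is arbitrary, there are infinitely many classes.
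\end{proof}

\section{Region $\Hcal_\III$: horseshoes in all residue characteristics}\label{HorseshoeSect}

\subsection{Notation} Throughout this section $\phi$ is in region $\Hcal_\III$. By Lemma~\ref{HenselLem} we may translate so that $\alpha=0$. Then
\[
Q(x)=x(\beta-x),\qquad|\beta|=\delta>R,\qquad S=D_\delta(0)\times D_\delta(0).
\]
The discs $I_0=D_R(0)$ and $I_1=D_R(\beta)$ are disjoint. If $x_{n-1},x_n,x_{n+1}$ all lie in $D_\delta(0)$, then $|x_n|\,|\beta-x_n|\leq R\delta$ by $(\ref{Recurrence})$. One of the two factors is at least $\delta$, so $x_n\in I_{s_n}$ for a unique $s_n\in\{0,1\}$. We call $(s_n)$ the {\em itinerary} of the orbit. Since $P(x)-P(x')=(x-x')(\beta-x-x'+1-b)$, we also have
\begin{equation}\label{Expansion}
|P(x)-P(x')|=\delta|x-x'|\qquad\text{if $x,x'$ lie in the same disc $I_i$.}
\end{equation}

\subsection{The conjugacy to the shift} We solve $(\ref{Recurrence})$ by a contraction in a space of sequences. This is the anti-integrable method of Aubry-Abramovici \cite{AA}.

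\begin{proof}[Proof of Theorem~\ref{MainThm} {\bf (e)} and {\bf (b)}]
The itinerary defines a continuous map $J\to\{0,1\}^\ZZ$ which intertwines $\phi$ with the shift. As $J$ is compact, it is enough to show that this map is bijective.

Fix $s\in\{0,1\}^\ZZ$, and give $Y=\prod_{n\in\ZZ}I_{s_n}$ the supremum metric, which is complete. Let $\Lambda_n(x)$ denote the right side of $(\ref{Recurrence})$, and for $x\in Y$ define
\[
T(x)_n=\frac{\Lambda_n(x)}{\beta-x_n}\quad\text{if }s_n=0,\hskip1cm T(x)_n=\beta-\frac{\Lambda_n(x)}{x_n}\quad\text{if }s_n=1.
\]
The denominators have absolute value $\delta$, and $|\Lambda_n(x)|\leq R\delta$. Hence $T(Y)\subseteq Y$. Since $\Lambda_n$ is $R$-Lipschitz, $T$ is Lipschitz with constant $\max(R/\delta,R\delta/\delta^2)=R/\delta<1$. So $T$ has a unique fixed point. The fixed points of $T$ are the solutions of $(\ref{Recurrence})$ in $Y$, that is, the orbits in $J$ with itinerary $s$. This proves {\bf (e)}.

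For {\bf (b)}, we have seen that $J=\Ocal^2$ in $\Hcal_\I$, that $J$ is empty in $\Hcal_0$, and that $J$ is null in $\Hcal_\II^\pm$. In $\Hcal_\III$ it contains two fixed points at distance $\delta>1$.
\end{proof}

\subsection{The measure of the forward filled Julia set} It remains to decide when a horseshoe attracts a set of positive measure.

\begin{proof}[Proof of Theorem~\ref{PhysicalThm} in region $\Hcal_\III$]
Let $S^+=\bigcap_{n\geq0}\phi^{-n}(S)$, so that $J^+=\bigcup_{n\geq0}\phi^{-n}(S^+)$. Suppose that $z,z'\in S^+$ have the same second coordinate and the same symbols $s_0,\dots,s_{n-1}$. Since $d_{-1}=0$ and $|b|<\delta$, induction using $(\ref{Expansion})$ gives $d_k=\delta^kd_0$ for $0\leq k\leq n$. As $d_n\leq\delta$, we obtain $d_0\leq\delta^{1-n}$.

Thus the first $n$ symbols divide each horizontal slice of $S^+$ into $2^n$ sets, each of measure at most $\delta^{1-n}$. If $\delta>2$, it follows that $J^+$ is null, so there is no attractor and no physical measure. Since $\delta\geq qR$, the only other possibility is $q=2$, $R=1$, $\delta=2$. This is the exceptional case.

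In that case $I_0\cup I_1=D_2(0)$, and $|P(x)|\leq2$ on this disc. Hence $\phi(S)\subseteq S$, so $S^+=S$ and $J^+$ is open. If $|b|=1$, then $\phi(S)$ is a closed subset of $S$ of full measure, and so $J=S$. If $|b|<1$, then $J$ is the nested intersection of the compact sets $\phi^n(S)$, and it is a proper subset of $S$ which attracts $S$.

Each horizontal slice of $S$ has measure $2$, so each of its $2^n$ pieces has measure exactly $2^{1-n}$. Therefore the symbols $s_0,s_1,\dots$ of a Haar-random point $z\in S$ are independent and uniformly distributed. Almost surely, every word of every length $k$ occurs in them with frequency $2^{-k}$. A point $z'\in J$ with the same forward itinerary is then equidistributed for the uniform Bernoulli measure. By $(\ref{Expansion})$ we have $2d_n\leq\max(d_{n+1},d_{n-1})$ for $n\geq0$. Since the $d_n$ are bounded, this forces $\limsup d_n=0$, so $z$ is equidistributed for the same measure. Taking preimages under $\phi$, the same holds for almost every point of $J^+$.
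\end{proof}

\end{document}
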